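\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Long-range correlations induced by hydrodynamic interactions in the ballistic deposition of colloidal particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ballistic deposition of spheres on a plane is studied analytically with the exact many-body hydrodynamic interactions (HI), without additivity of the friction tensors and without truncation of their range. The process is shown to have a well-defined limit on an infinite surface. At every coverage below jamming, the radial distribution function obeys $g(r)=1+A(a/r)^4+o(r^{-4})$, where $a$ is the particle radius. An exact formula gives $A$ in terms of the available surface function $\Phi$ and of the covariance between the number of adsorbed particles and the dissipation they cause in a shear flow. As the coverage $\theta$ vanishes, $A$ tends to a pure number not smaller than $27/2$. The expansion $\Phi=1-B_3\theta^3+O(\theta^4)$ is also established. HI thus change the structure of the deposit qualitatively: they create an algebraic tail which is absent from the ballistic model and from its extension with truncated additive friction.
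\end{abstract}

\maketitle

\section{Introduction}

Heavy colloidal particles which settle from a dilute suspension onto an adhesive wall build a monolayer that never equilibrates. Its structure records the way in which each particle was steered by those which arrived before. Two descriptions of this process are in use.

\medskip
\noindent (1) In the Ballistic Model (BM), a sphere falls vertically and rolls down the adsorbed ones. It sticks if it reaches the plane and is discarded if it is trapped \cite{jullien,thompson}.

\begin{enumerate}
\item[a)] The adhesion probability, or available surface function, is $\Phi=1-B_3\theta^3+O(\theta^4)$ at coverage $\theta$, with $B_3=9.94978$ \cite{thompson,choi}.
\item[b)] Rolling displacements are bounded, and the model has a thermodynamic limit \cite{penrose}. Since each trial involves only a bounded neighborhood, correlations decay faster than any exponential.
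\end{enumerate}

\noindent (2) Hydrodynamic interactions (HI) were added by Pagonabarraga and Rub\'{\i} on a line \cite{pr}, and by Pagonabarraga {\it et al.} on a plane \cite{source}. The latter model is denoted BHM.

\begin{enumerate}
\item[a)] Its simulation gives a radial distribution function $g(r)$ with a lower and broader first peak than in the BM, in better agreement with experiment, and a value of $B_3$ about half as large. It was concluded that HI modify the local structure but leave the qualitative features of the process unchanged.
\item[b)] The friction is taken to be a sum of sphere--plane and sphere--sphere terms, the latter computed in an unbounded fluid. The sum is cut off at five to ten diameters.
\end{enumerate}

Later work has dealt with HI in the adsorption kinetics of Brownian particles \cite{avalos}, with trajectories past one fixed sphere in an unbounded fluid \cite{risbud}, and with the mobility near a slightly rough wall \cite{rad,kurzthaler}. We know of no result on the structure of the deposit when the approximations in (2b) are removed.

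The aim of this article is to remove both of them, over the whole range of coverages. Lengths will be measured in particle radii. Let $\tau$ be the dose, that is, the number of particles released per unit area, and $\rho=\theta/\pi$ the density of the deposit. Our main result is that, for every finite $\tau$,
\begin{equation}
g(r)=1+\frac{A}{r^4}+o(r^{-4}),\qquad
A=\frac{9\,\Phi}{4\pi\rho^2}\int_0^\tau\Gamma(\tau,t')\,dt' .
\label{main}
\end{equation}
Here $g$ is smoothed over any fixed resolution, as in a measurement. The function $\Gamma$, defined in eq.~(\ref{Gamma}), is the covariance per unit area between the number of particles adsorbed at dose $\tau$ and the excess dissipation of the layer at dose $t'$ in a unit shear flow. At low coverage we will find
\begin{equation}
A=\frac{9V_1}{8\pi}+O(\theta),\qquad V_1\geq12\pi ,
\label{low}
\end{equation}
where $V_1$ is the excess dissipation of a single adsorbed sphere.

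We first determine how one adsorbed sphere, in an arbitrary deposit, changes the mobility of a distant falling particle. In the next section we define the deposition model, compute the corresponding change of the arrival flux, and pass to an infinite surface. We then derive eqs.~(\ref{main}) and (\ref{low}), establish the expansion of $\Phi$, and compare with the additive approximation. An estimate on grazing trajectories is given in the appendix.

\section{Hydrodynamic interactions with the adsorbed layer}
\label{hydro}

The fluid fills $z>0$ and obeys the Stokes equations with stick boundary conditions. Its viscosity is set to $\eta=1/6\pi$, so that an isolated sphere has unit mobility. We fix a minimum clearance $0<\delta<1$, which may be attributed to surface roughness. A deposit $K$ is a set of spheres touching the plane, with centers at least $d=2+\delta$ apart. It will be finite until Sec.~\ref{infinite}.

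The moving sphere is centered at $\mathbf X=(\mathbf x,z)$, at a clearance of at least $\delta/2$ from every solid. The symbol $\partial$ denotes a derivative with respect to $\mathbf x$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, may depend on $\delta$ and on the order of a derivative, but {\it never on the deposit}.

\subsection{Exact mobility}

We use the description of HI by orthogonal projections \cite{luke}. Incompressible velocity fields which vanish on the wall form a Hilbert space, whose squared norm is the dissipation $\|\mathbf u\|^2=\eta\int|\nabla\mathbf u|^2$. Let $Q_i\mathbf u$ be the field of least dissipation which coincides with $\mathbf u$ inside the adsorbed sphere $i$. Then $Q_i$ is the orthogonal projector onto the flows generated by forces on that sphere. The projector $Q_K$ is defined likewise for the whole deposit, so that an incident flow $\mathbf u$ becomes $(1-Q_K)\mathbf u$ in its presence.

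An incompressible field can be cut off within a distance $\delta/4$ of a sphere, remaining incompressible and unchanged inside the sphere, at a cost bounded by its local $H^1$ norm. One multiplies it by a smooth function and corrects the divergence in a shell \cite{galdi}. Consequently $Q_i$ can be applied to any incident flow, such as a linear shear, and $\|Q_i\mathbf u\|\leq C\max|\nabla\mathbf u|$, the maximum being taken over that neighborhood.

Introduce the block matrix $M_{ij}=Q_iQ_j$, acting on families of flows $\mathbf q_i=Q_i\mathbf q_i$. Let $\mathbf v_i$ be the cutoff of $\mathbf q_i$. The $\mathbf v_i$ have disjoint supports and vanish in the other spheres. Hence
\[
\sum_i\|\mathbf q_i\|^2=\Big(\sum_j\mathbf q_j,\sum_i\mathbf v_i\Big)
\leq C\Big\|\sum_j\mathbf q_j\Big\|\Big(\sum_i\|\mathbf q_i\|^2\Big)^{1/2},
\]
which means that $M\geq c$. Solving the stick conditions on all the spheres gives
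\begin{equation}
Q_K=\sum_{i,j\in K}(M^{-1})_{ij}Q_j .
\label{QK}
\end{equation}

Let $f$ be a force distribution on the surface of the moving sphere, normed by the dissipation it would produce in an unbounded fluid. Let $Ef$ be the flow it produces above the bare wall. Its dissipation in the presence of the deposit is $(f,S_Kf)$, where
\begin{equation}
S_K(\mathbf X)=E^\dagger(1-Q_K)E .
\end{equation}
This dissipation is the maximum of $2f(\mathbf u)-\|\mathbf u\|^2$ over the fields vanishing on the wall and in $K$, where $f(\mathbf u)$ is the power supplied by $f$. Dropping the constraints gives $S_K\leq1$. Taking as trial field a multiple of the cutoff of the unbounded flow gives $S_K\geq c$.

The mobility $\mu_K$ of the torque-free sphere is given by
\begin{equation}
\mathbf F\cdot\mu_K\cdot\mathbf F=\min\,(f,S_Kf),
\label{mob}
\end{equation}
the minimum being over all $f$ with net force $\mathbf F$ and zero torque. Indeed, the condition for a minimum is that the surface velocity be a rigid motion. Thus $\mu_K\geq c$, and $\mu_K$ is a smooth function of $S_K$ with bounded derivatives. No approximation has been made.

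The flow of a point force above the bare wall is given by the Blake tensor $G$ \cite{blake}. Its derivatives of order $k$ are $O(R^{-1-k})$ at separation $R$, and it vanishes when either of its points lies on the wall. The velocity gradient due to a force at height $z$ is therefore $O(z/R^3)$, and each horizontal derivative gains a factor $1/R$. It follows that
\begin{equation}
\|M_{ij}\|\leq\frac{C}{(1+r_{ij})^3},\qquad
\|Q_i\,\partial^kE\|\leq\frac{Cz}{R_i^{3+k}},
\label{decay}
\end{equation}
where $r_{ij}$ is the distance between two adsorbed centers and $R_i$ the distance from $\mathbf X$ to center $i$.

Because the spheres do not overlap, $\sum_iR_i^{-p}\leq Cz^{2-p}$ for $p>2$. Equations (\ref{QK}) and (\ref{decay}), with $M\geq c$, then give $\partial^k(S_K-S_\emptyset)=O(z^{-2-k})$. Above the bare wall the mobility is diagonal and equal to $1+O(1/z)$. The trajectory of a sphere falling under gravity therefore satisfies
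\begin{equation}
\frac{d\mathbf x}{dz}=\mathbf s_K\equiv\frac{(\mu_{xz},\mu_{yz})}{\mu_{zz}},
\qquad|\partial^k\mathbf s_K|\leq\frac{C}{z^{2+k}} .
\label{slope}
\end{equation}
Derivatives involving $z$ are bounded by the same argument. The total lateral drift is thus bounded uniformly in $K$. Since $\partial\mathbf s_K$ is integrable in $z$, there is exactly one trajectory for each release point $\mathbf b=\mathbf x(\infty)$.

\subsection{Effect of one adsorbed sphere}

To sum the reflections within the layer we use a theorem of Jaffard \cite{jaffard}, in the form for operator-valued matrices due to Baskakov \cite{baskakov}. Let a matrix be indexed by points of the plane at least a fixed distance apart. If its blocks are bounded by $C(1+r_{ij})^{-p}$ with $p>2$, and its inverse has norm at most $C$, then the blocks of the inverse are bounded by $C'(1+r_{ij})^{-p}$. The constant $C'$ depends only on $C$, $p$ and the minimum distance.

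The wall provides $p=3$, and so
\begin{equation}
\|(M^{-1})_{ij}\|\leq C(1+r_{ij})^{-3}.
\label{jaf}
\end{equation}
We will also use the fact that, for $p>2$, the planar convolution of $(1+r)^{-p}$ with itself is at most $C(1+r)^{-p}$.

Add to $K$ a sphere at $\mathbf y$, and take the origin at its point of contact with the wall. The new projector is
\begin{equation}
Q_{K+y}=Q_K+(1-Q_K)Q_y\,T^{-1}Q_y(1-Q_K),\qquad T=Q_y(1-Q_K)Q_y .
\label{add}
\end{equation}
On the range of $Q_y$ one has $T\geq c$, since $T$ is a Schur complement of the matrix $M$ of the enlarged deposit. By eqs.~(\ref{QK}), (\ref{decay}) and (\ref{jaf}),
\begin{equation}
Q_y(1-Q_K)=\sum_{j\in K+y}W_jQ_j,\qquad\|W_j\|\leq C(1+r_{yj})^{-3}.
\label{W}
\end{equation}

For a horizontal vector $\boldsymbol\gamma$, let $\mathbf u_\gamma$ be the linear shear flow with rate $\boldsymbol\gamma$. We define the $2\times2$ tensor $V(K)$ of excess dissipation by
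\begin{equation}
\eta\,\boldsymbol\gamma\cdot V(K)\cdot\boldsymbol\gamma=\|Q_K\mathbf u_\gamma\|^2 .
\end{equation}
It has the dimension of a volume, and for a single sphere it is a scalar $V_1$. By eq.~(\ref{add}), its increment $V_y=V(K+y)-V(K)$ satisfies
\begin{equation}
\eta\,\boldsymbol\gamma\cdot V_y\cdot\boldsymbol\gamma=(\mathbf w_\gamma,T^{-1}\mathbf w_\gamma),
\qquad\mathbf w_\gamma=\sum_jW_jQ_j\mathbf u_\gamma .
\label{Vy}
\end{equation}
It obeys
\begin{equation}
0\leq V_y(K)\leq C,\qquad|V_y(K+y')-V_y(K)|\leq C\,r_{yy'}^{-3}.
\label{Vloc}
\end{equation}
The first bound follows from eq.~(\ref{W}). For the second, apply eq.~(\ref{add}) to the addition of $y'$. The changes of $\mathbf w_\gamma$ and of $T$ both contain the factor $Q_y(1-Q_K)Q_{y'}=O(r_{yy'}^{-3})$, and the other factors are bounded.

Now let $R=|\mathbf X|$ be large. Equation (\ref{add}) gives
\begin{equation}
S_K-S_{K+y}=U^\dagger T^{-1}U,\qquad U=\sum_jW_jQ_jE .
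\label{dS}
\end{equation}
According to Blake's solution, a point force $\mathbf F$ at $\mathbf X$ produces at the origin of the bare wall the shear rate
\begin{equation}
\boldsymbol\gamma=9z\,(\mathbf F\cdot\mathbf X)\,\mathbf x/R^5 .
\label{shear}
\end{equation}
We compare $Uf$ with $U_0f=\mathbf w_\gamma$, where $\mathbf F$ is the net force of $f$ and $\|f\|=1$. The sums over $j$ are split in two.

\begin{enumerate}
\item[(i)] If $r_{yj}\leq R/2$, the bounds on $G$ show that the gradient of $Ef-\mathbf u_\gamma$ near sphere $j$ is $O((1+r_{yj})R^{-3})$. These terms contribute $O(R^{-3}\ln R)$ to $U-U_0$ and $O(R^{-4}\ln R)$ to its derivative. They contribute $O(z/R^3)$ to $U$ and $O(z/R^4)$ to $\partial U$.
\item[(ii)] If $r_{yj}>R/2$, then $\|W_j\|\leq CR^{-3}$, while $\sum_j\|Q_j\partial^kE\|\leq Cz^{-k}$. These terms contribute $O(R^{-3}z^{-k})$ to $\partial^kU$. Their weights $\|W_j\|$ sum to $O(1/R)$, so they contribute $O(zR^{-4-k})$ to $\partial^kU_0$.
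\end{enumerate}

\noindent Since $1\leq z\leq R$, we obtain for $k=0,1$
\begin{equation}
\|\partial^kU\|+\|\partial^kU_0\|\leq\frac{Cz^{1-k}}{R^3},\qquad
\|\partial^k(U-U_0)\|\leq\frac{C\ln R}{z^kR^3}.
\label{UU}
\end{equation}

The quadratic form $U_0^\dagger T^{-1}U_0$ depends on $f$ only through $\mathbf F$. It can therefore be taken out of the minimum (\ref{mob}), and eqs.~(\ref{Vy})--(\ref{UU}) give
\begin{equation}
\mu_K-\mu_{K+y}=\frac{27}{2\pi}\,\frac{z^2\,(\mathbf x\cdot V_y\cdot\mathbf x)}{R^{10}}\,\mathbf X\mathbf X
+O\!\left(\frac{z\ln R}{R^6}\right).
\label{dmu}
\end{equation}
The horizontal derivative of the remainder is $O(R^{-6}\ln R)$. At leading order, all the many-body effects are contained in $V_y$.

The leading term has the form given by first-order theories of a slightly rough wall \cite{rad,kurzthaler}, with $V_y$ in place of the volume of a shallow bump. As a check, integrate it over a dilute uniform layer. The result is $9\rho V_1/16z^2$ for motion parallel to the wall and $9\rho V_1/8z^2$ for normal motion. These are precisely the changes in the Lorentz mobilities $1-9/16z$ and $1-9/8z$ when the wall is raised by $\rho V_1$. The quantity $V$ per unit area may thus be pictured as the hydrodynamic thickness of the layer.

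Finally, let $\Delta\mathbf s=\mathbf s_{K+y}-\mathbf s_K$. We use $\mu_{zz}=1+O(1/z)$, $\partial\mu_{zz}=O(z^{-3})$ and eq.~(\ref{slope}). Equations (\ref{dS}), (\ref{UU}) and (\ref{dmu}) then yield
\begin{equation}
|\Delta\mathbf s|\leq\frac{Cz^2}{R^6},\qquad
|\partial(\Delta\mathbf s-\mathbf s_*)|\leq\frac{C\ln R}{R^6},\qquad
\mathbf s_*=-\frac{27}{2\pi}\,\frac{z^3\,(\mathbf x\cdot V_y\cdot\mathbf x)}{R^{10}}\,\mathbf x .
\label{ds}
\end{equation}
Write $\mathbf x=r\mathbf n$ with $|\mathbf n|=1$. Since $\int_0^\infty z^3(r^2+z^2)^{-5}dz=1/(24r^6)$,
\begin{equation}
-\int_0^\infty\mathbf s_*\,dz=\frac{9}{16\pi}\,\frac{\mathbf n\cdot V_y\cdot\mathbf n}{r^3}\,\mathbf n .
\label{defl}
\end{equation}
This outward deflection is acquired at heights of order $r$, far above the layer.

\section{Deposition model}

\subsection{Rules and arrival flux}

Particles are released one at a time, at uniformly distributed points $\mathbf b$ at infinite height. Each follows eq.~(\ref{slope}) until its clearance from the wall or from an adsorbed sphere equals $\delta$. We call its horizontal position $\mathbf x$ at that moment its {\it arrival point}. The BM rule for spheres of diameter $d$ is then applied from $\mathbf x$. The resulting deposit is denoted $K^x$, with $K^x=K$ if the particle is trapped.

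The switch to the BM rule at a small clearance is taken from Ref.~\cite{source}. Here the same $\delta$ is used for the wall and for the spheres, and the clearance between spheres is maintained during rolling.

Rolling displacements are bounded \cite{penrose}, for the following reason. A particle in contact with two spheres follows the channel between two centers a distance $e$ apart, with $d\leq e<2d$. It can change channel only at an obtuse triangle of centers, which it leaves across the longest side. This increases $e^2$ by at least $d^2$, so at most three channels are visited. Each of them, like the initial descent along one sphere, has a horizontal length of at most $d$. The displacement is therefore at most $4d$, and the outcome depends only on the spheres within $5d$ of $\mathbf x$.

The hydrodynamic trajectories end on the surface $z=Z(\mathbf x)$, where $Z$ is the largest of $1+\delta$ and the heights $1+(d^2-|\mathbf x-\mathbf x_i|^2)^{1/2}$. Call $\mathbf x$ {\it exposed} if the trajectory traced upward from $(\mathbf x,Z)$ stays above this surface. For a unit released flux, the density of arrival points is
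\begin{equation}
J_K(\mathbf x)=(1-\mathbf s_K\cdot\nabla Z)\,\exp\int_Z^\infty\nabla_{\mathbf x}\cdot\mathbf s_K\,dz
\label{J}
\end{equation}
at exposed points, and zero elsewhere. The exponential, in which the integral follows the trajectory, is Liouville's formula for the change of horizontal area. The prefactor accounts for the inclination of the surface. Trajectories which end on an edge, or tangentially (see the appendix), have zero measure.

By eq.~(\ref{slope}) and $|\nabla Z|\leq d/\delta$, the flux is bounded by a constant $J_{\max}$. Since the drift is bounded, its integral over a square of side $L$ is $L^2+O(L)$.

\subsection{Response of the flux}

Divide the plane into unit cells. Consider a cell at a large distance $r$ from the added sphere $y$, in the direction $\mathbf n$. We claim that
\begin{equation}
\int_{\rm cell}\left|J_{K+y}-\Big(1+\frac{9}{8\pi}\,\frac{\mathbf n\cdot V_y\cdot\mathbf n}{r^4}\Big)J_K\right|d^2x\leq Cr^{-9/2}.
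\label{resp}
\end{equation}

Trace the trajectories for $K$ and $K+y$ upward from the same arrival point. By eqs.~(\ref{slope}), (\ref{ds}) and Gronwall's inequality, their separation at height $z$ is at most $C\min(z,r)^3/r^6$.

Suppose first that the point is exposed for both deposits. Since $\partial^2\mathbf s=O(z^{-4})$, the separation changes the exponent in eq.~(\ref{J}) by $O(r^{-6}\ln r)$. The prefactor changes by $O(r^{-6})$. The remaining change of the exponent is the integral of $\nabla_{\mathbf x}\cdot\Delta\mathbf s$ along a trajectory which stays within a bounded distance of a vertical line. By eqs.~(\ref{ds}) and (\ref{defl}), it equals
\[
-\nabla_{\mathbf x}\cdot\Big(\frac{9}{16\pi}\,\frac{\mathbf n\cdot V_y\cdot\mathbf n}{r^3}\,\mathbf n\Big)+O(r^{-5}\ln r)
=\frac{9}{8\pi}\,\frac{\mathbf n\cdot V_y\cdot\mathbf n}{r^4}+O(r^{-5}\ln r).
\]

The points exposed for only one deposit receive a total flux $O(r^{-9/2})$, as shown in the appendix. This proves eq.~(\ref{resp}). In particular, at all distances,
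\begin{equation}
\int_{\rm cell}|J_{K+y}-J_K|\,d^2x\leq C\kappa(r),\qquad\kappa(r)\equiv(1+r)^{-4}.
\label{lip}
\end{equation}

\subsection{Infinite surface}
\label{infinite}

The distance-dependent bounds in eqs.~(\ref{Vloc}) and (\ref{lip}) are summable over the plane. Hence $V_y$ and $J_K$ extend to infinite deposits as limits over finite parts, the latter in the mean on each cell. Equations (\ref{Vloc}), (\ref{resp}) and (\ref{lip}) remain valid.

We construct the process by thinning, as Garcia and Kurtz do for spatial birth processes \cite{garcia}. Trials $(\mathbf x,t,\lambda)$ form a Poisson process of unit density, where $t$ is the dose and $0<\lambda<J_{\max}$. A trial is activated if $\lambda<J_K(\mathbf x)$ for the current deposit, which is then replaced by $K^x$. This reproduces the arrival flux exactly. From now on, constants may also depend on an upper bound for the final dose $\tau$.

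Grow two deposits from the same trials, and call a sphere belonging to only one of them a {\it discrepancy}. A trial can have different outcomes only if it is activated in just one deposit, or if there is a discrepancy within $5d$ of it. We pass from one deposit to the other through their common part, one sphere at a time. Equation (\ref{lip}) then bounds the rate of such trials in cell $m$ by $C\sum_y\kappa(|m-\mathbf y|)$, the sum running over the discrepancies.

Each such trial creates at most two discrepancies, within a distance $4d$. The mean number $p_m$ of discrepancies in cell $m$ therefore satisfies
\begin{equation}
p_m(t)\leq p_m(0)+C\int_0^tdt'\sum_n\kappa(|m-n|)\,p_n(t').
\label{gron}
\end{equation}
Iterating, with the convolution bound for $\kappa$, we find
\begin{equation}
p_m(t)\leq C\sum_n\kappa(|m-n|)\,p_n(0).
\label{spread}
\end{equation}
If there is one initial discrepancy, the total number $n_d$ ever created is dominated by a linear birth process, so that $\langle n_d^2\rangle\leq C$.

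Now compare the processes in which only trials in bounded regions $\Lambda\subset\Lambda'$ are kept. Equation (\ref{gron}) acquires a bounded source, confined to the cells outside $\Lambda$ or near its boundary. For each fixed cell, $p_m$ then tends to zero as $\Lambda$ grows. The deposit thus converges in probability in every bounded region. By eq.~(\ref{lip}) the limit $K_t$ obeys the activation rule on the whole plane, and by eq.~(\ref{spread}) it is the only such process.

Starting from the bare wall, $K_t$ is therefore a homogeneous and isotropic Markov process, which is translated when the trials are translated. The mean arrival flux is $\langle J\rangle=1$, and the adhesion probability is $\Phi=d\rho/d\tau$.

\section{Results and discussion}

\subsection{Radial distribution function}

\subsubsection{Analysis at arbitrary coverage}

Let $\alpha\geq0$ be a bounded, rotationally symmetric function with bounded support and unit integral. Put $h(K)=\sum_{y\in K}\alpha(\mathbf y)$, and let $h^{\mathbf r}$ be the same observable centered at $\mathbf r$. At large separation,
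\begin{equation}
\langle h\,h^{\mathbf r}\rangle-\rho^2=\rho^2\,[g(r)-1],
\label{gdef}
\end{equation}
where $g$ is the radial distribution function smoothed with $\alpha$ at both ends. This is the function meant in eq.~(\ref{main}).

Let $\phi_t(K)$ be the mean of $h(K_\tau)$ given $K_t=K$, and let $D_x\phi_t=\phi_t(K^x)-\phi_t(K)$. By eq.~(\ref{spread}), a discrepancy at $\mathbf y$ changes $\phi_t$ by at most $C\kappa(|\mathbf y|)$. In particular,
\begin{equation}
|D_x\phi_t|\leq C\kappa(|\mathbf x|).
\label{Dphi}
\end{equation}
The process $\phi_t(K_t)$ is a martingale whose jumps $D_x\phi_t$ occur at the rate $J$. The covariance formula for Poisson martingales \cite{last} gives
\begin{equation}
\rho^2[g(r)-1]=\int_0^\tau dt\int d^2x\,
\big\langle J_{K_t}(\mathbf x)\,D_x\phi_t\,D_x\phi_t^{\mathbf r}\big\rangle .
\label{cov}
\end{equation}
With eq.~(\ref{Dphi}), this already shows that $|g-1|\leq Cr^{-4}$. To find the amplitude we need $D_x\phi_t$ for a distant arrival point $\mathbf x=r\mathbf n$.

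Insert an arrival at $\mathbf x$ at dose $t$, and let $K'$ be the resulting deposit, grown afterwards from the same trials as $K$. Set $\ell=r^{1/2}$. Let $t_*$ be the first dose at which a trial farther than $\ell$ from $\mathbf x$ has different outcomes in the two deposits. By eq.~(\ref{spread}), the probability that $t_*<\tau$ is $O(\ell^{-2})$. The Schwarz inequality then gives
\begin{equation}
\langle n_d\,1_{t_*<\tau}\rangle_t=O(r^{-1/2}),
\label{rare}
\end{equation}
where $\langle\cdot\rangle_t$ is the mean conditioned on $K_t$.

If $t_*\geq\tau$, the two values of $h$ coincide. By the Markov property,
\[
D_x\phi_t=\big\langle[\phi_{t_*}(K'_{t_*})-\phi_{t_*}(K_{t_*})]\,1_{t_*<\tau}\big\rangle_t .
\]
Discrepancies farther than $r/4$ from the origin change the bracket by $O(n_dr^{-4})$, and hence contribute $O(r^{-9/2})$ by eq.~(\ref{rare}). Only the trial at $t_*$ can contribute more, and only if its position $\mathbf x'$ satisfies $|\mathbf x'|<r/2$.

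In that region the two deposits coincide before $t_*$, so the trial is activated in just one of them. It contributes $D_{x'}\phi$ if this one is $K'$, and $-D_{x'}\phi$ if it is $K$. Summing over its dose and position,
\begin{equation}
D_x\phi_t=\int_t^\tau dt'\Big\langle1_{t'<t_*}\int_{|\mathbf x'|<r/2}d^2x'\,
(J_{K'_{t'}}-J_{K_{t'}})(\mathbf x')\,D_{x'}\phi_{t'}\Big\rangle_t+O(r^{-9/2}).
\label{duh}
\end{equation}

By eqs.~(\ref{lip}) and (\ref{Dphi}), the region $|\mathbf x'|>\ell$ contributes $O(r^{-4}\ell^{-2})$. For $|\mathbf x'|<\ell$ we apply eq.~(\ref{resp}) to each discrepancy in turn. Before $t_*$ there are at most $C\ell^2$ of them, and all are seen at the distance $r$ along the direction $\mathbf n$, up to relative errors $O(r^{-1/2})$. In the mean on each cell, therefore,
\begin{equation}
J_{K'_{t'}}-J_{K_{t'}}=\frac{9}{8\pi r^4}\,\Delta V_{t'}\,J_{K_{t'}}+O(n_dr^{-9/2}).
\end{equation}
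Here $\Delta V_{t'}=\mathbf n\cdot[V(K'_{t'})-V(K_{t'})]\cdot\mathbf n$. It is defined as a finite signed sum of increments $V_y$, and $|\Delta V_{t'}|\leq Cn_d$.

After this substitution we may drop the restrictions $t'<t_*$ and $|\mathbf x'|<\ell$, by eqs.~(\ref{rare}) and (\ref{Dphi}). We obtain, uniformly in $K_t$,
\begin{equation}
D_x\phi_t=\frac{9}{8\pi r^4}\int_t^\tau dt'\,\langle\Delta V_{t'}\,Y_{t'}\rangle_t+O(r^{-9/2}),
\qquad Y_{t'}=\int d^2x'\,J_{K_{t'}}(\mathbf x')\,D_{x'}\phi_{t'} .
\label{far}
\end{equation}
The bounded quantity $Y_{t'}$ is the response of $h$ to a small extra dose delivered at $t'$. Since the rules do not depend on the dose, this has the same mean effect as prolonging the experiment. Thus
\begin{equation}
\langle Y_{t'}\rangle=d\rho/d\tau=\Phi\qquad\text{for every }t'<\tau .
\label{Y}
\end{equation}

We now multiply eq.~(\ref{cov}) by $r^4$ and cut the plane along the bisector between the origin and $\mathbf r=r\mathbf n$. The two halves contribute equally. On the half containing the origin the integrand is bounded by $C\kappa(|\mathbf x|)$, so the limit $r\to\infty$ may be taken at fixed $\mathbf x$.

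Applying eq.~(\ref{far}) to $D_x\phi_t^{\mathbf r}$, we are left with the mean of
\[
\big[J_{K_t}(\mathbf x)\,D_x\phi_t\,\Delta V_{t'}\big]\;Y^{\mathbf r}_{t'} .
\]
The first factor is a fixed square-integrable function of the trials. The second is a bounded function of the trials translated by $\mathbf r$. A Poisson process is mixing under translations, so the mean factorizes in the limit. With eq.~(\ref{Y}),
\[
\lim_{r\to\infty}r^4\rho^2[g(r)-1]=\frac{9\Phi}{4\pi}\int_0^\tau dt'\int_0^{t'}dt\int d^2x\,
\big\langle J_{K_t}(\mathbf x)\,D_x\phi_t\,\Delta V_{t'}\big\rangle .
\]

By homogeneity, the integral over the insertion point can be replaced by one over the center of $\alpha$. This turns $D_x\phi_t$ into $\langle\Delta N_\tau\rangle_t$, where $\Delta N_\tau$ is the change in the final number of adsorbed spheres caused by the insertion. We have thus proved eq.~(\ref{main}), with
\begin{equation}
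\Gamma(\tau,t')=\int_0^{t'}dt\,\big\langle J_{K_t}\,\langle\Delta N_\tau\rangle_t\,\langle\Delta V_{t'}\rangle_t\big\rangle ,
\label{Gamma}
\end{equation}
where $J_{K_t}$ is taken at the insertion point. This is the covariance formula (\ref{cov}), written per unit area for the extensive quantities $N(K_\tau)$ and $\mathbf n\cdot V(K_{t'})\cdot\mathbf n$. It depends neither on $\alpha$ nor, by isotropy, on $\mathbf n$.

The mechanism is simple. A fluctuation in the number of particles comes with a fluctuation of the hydrodynamic thickness. The latter changes the dose received at a distance $r$, according to eq.~(\ref{resp}), and a fraction $\Phi$ of this extra dose is adsorbed.

Fourier transformation of eq.~(\ref{main}) shows that the structure factor behaves at small wave number $q$ as
\begin{equation}
\mathcal S(q)=\mathcal S(0)-\tfrac12\,\theta\,[A+o(1)]\,q^2\ln(1/q),
\end{equation}
whereas in the BM it is analytic.

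\subsubsection{Amplitude at low coverage}

For small $\tau$, the inserted particle is trapped with probability at most $O(\tau)$, and it creates on average $O(\tau)$ further discrepancies. By eq.~(\ref{Vloc}), its own increment $V_y$ differs from $V_1$ by $O(\tau)$ in the mean. Since $J$ is bounded and has unit mean, $\Gamma(\tau,t')=t'[V_1+O(\tau)]$. Also $\Phi=1+O(\tau)$ and $\rho=\tau+O(\tau^2)$. Equation (\ref{main}) then gives $A=9V_1/8\pi+O(\theta)$.

The number $V_1$ does not depend on $\delta$. It is determined by the classical problem of a sphere touching a wall in a shear flow \cite{oneill,fouxon}. To bound it, let $\mathbf u=Q_1\mathbf u_\gamma$ with $|\boldsymbol\gamma|=1$. Let $\mathbf v$ be the flow due to a unit force along $\boldsymbol\gamma$, spread uniformly over the surface of the sphere.

The product $(\mathbf v,\mathbf u)$ is the mean height of this surface, which is 1. The dissipation $\|\mathbf v\|^2$ is the Rotne--Prager--Blake self-mobility \cite{swan},
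\[
1-\frac{9}{16z}+\frac{1}{8z^3}-\frac{1}{16z^5},
\]
which equals $1/2$ at $z=1$. The Schwarz inequality gives $V_1=6\pi\|\mathbf u\|^2\geq12\pi$. This completes the proof of eq.~(\ref{low}). In particular $A>0$ on a whole interval of coverages starting at zero, and the exponent 4 cannot be improved.

\subsection{Available surface function}

Apart from arrival points of zero measure, trapping requires three adsorbed spheres. Those which trap a test particle arriving in a given cell must come from trials in a fixed disk $\Lambda$ around the cell. Compare the infinite system with the one in which only the trials in $\Lambda$ are kept. There are three cases.

\begin{enumerate}
\item[(i)] If $\Lambda$ contains fewer than three trials, the test particle is trapped in neither system.
\item[(ii)] Four or more trials occur with probability $O(\tau^4)$.
\item[(iii)] Exactly three occur with probability $O(\tau^3)$. The trials outside $\Lambda$ are independent of them and have density $O(\tau)$. By eq.~(\ref{lip}) and the finite range of the BM rule, they alter the fate of these three or of the test particle with probability $O(\tau)$.
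\end{enumerate}

\noindent Up to $O(\tau^4)$, the rejection probability is therefore that of four particles alone on the wall. Since $\theta=\pi\tau+O(\tau^4)$,
\begin{equation}
\Phi=1-B_3\theta^3+O(\theta^4),\qquad
B_3=\frac{1}{6\pi^3}\int d^2b_1\,d^2b_2\,d^2b_3\;\chi(\mathbf b_1,\mathbf b_2,\mathbf b_3).
\label{B3}
\end{equation}
Here $\chi=1$ if a particle released above the origin is trapped after three others have been released in succession at $\mathbf b_1,\mathbf b_2,\mathbf b_3$, and $\chi=0$ otherwise.

The integral is finite because displacements are bounded. It is also positive. By symmetry, the trajectory is vertical above a single sphere, above the midpoint of a pair, and above the center of an equilateral triangle. Particles released close to these three lines form, in turn, a pair at distance $d$, an equilateral triangle of side $d$, and a trapped particle.

Equation (\ref{B3}) justifies, for the exact HI, the evaluation of $B_3$ from isolated triplets which was introduced in Ref.~\cite{source}.

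\subsection{Comparison with additive friction}

In the BHM, an adsorbed sphere at distance $R$ in the direction $\mathbf e$ adds to the friction the tensor \cite{jeffrey,source}
\begin{equation}
\frac{9}{16R^2}\,(1+3\,\mathbf e\mathbf e)+O(R^{-4}).
\label{pair}
\end{equation}
This expression omits the screening by the wall, with three consequences.

\begin{enumerate}
\item[(i)] For one adsorbed sphere, the leading deflection at distance $r$ is
\[
\frac{27}{16}\int_0^\infty\frac{rz\,dz}{(r^2+z^2)^2}=\frac{27}{32r},
\]
instead of the value $9V_1/16\pi r^3$ given by eq.~(\ref{defl}).
\item[(ii)] For a uniform deposit of nonzero density, the horizontal friction diverges logarithmically with the radius of summation. At a fixed height, its coupling to the vertical motion is a convergent sum of terms $O(z/R^3)$. If the cutoff is removed at a fixed release height and a fixed $\delta$, the trajectories become vertical and the BHM reduces to the BM.
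\item[(iii)] If the cutoff is kept, each particle is influenced only by a bounded neighborhood. A correlation over a distance $r$ then requires a chain of $n\propto r$ successive neighboring trials, whose probability is at most $(C\tau)^n/n!$. There is no algebraic tail.
\end{enumerate}

\section{Conclusions}

Ballistic deposition has been treated with the exact Stokes mobility of the falling particle in the presence of the wall and of the entire deposit. The wall makes the interactions within the layer summable, so that the model has a thermodynamic limit without any cutoff on their range. An adsorbed sphere acts on distant arrivals through a single tensor, its contribution to the dissipation in a shear flow.

The main consequence is eq.~(\ref{main}), valid at every coverage below jamming. The influence of HI is thus not confined to the local structure found in Ref.~\cite{source}. They produce correlations decaying as $r^{-4}$ and a term $q^2\ln q$ in the structure factor, while preserving the cubic onset of $1-\Phi$.

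Some questions remain open. We have not evaluated $B_3$, so we cannot say whether its reduction by one half survives with the exact HI. The amplitude $A$ has been shown to be nonzero only at low coverage. Our error constants depend on $\delta$ and on the dose, and they do not locate the distance at which the asymptotic law sets in. Equations (\ref{Gamma}) and (\ref{B3}) give the quantities which a numerical study of the first two questions would have to compute.

\section*{Notation}

\noindent BM: ballistic model

\noindent BHM: ballistic model with the additive friction of Ref.~\cite{source}

\noindent HI: hydrodynamic interactions

\noindent $\tau$, $\rho$, $\theta$: dose, density of the deposit, coverage

\noindent $J$, $V$: arrival flux, excess dissipation tensor

\appendix

\section*{Flux carried by grazing trajectories}

For an adsorbed sphere $i$, let $H=R_i-d$. Call a trajectory $\epsilon$-{\it grazing} if, at some point up to its arrival, $|H|\leq\epsilon$ and $|dH/dz|\leq\epsilon$. We show that the release points of these trajectories cover an area $O(\epsilon^{3/4})$. The argument is the one-dimensional case of Yomdin's quantitative Sard theorem \cite{yomdin}.

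The possible grazing points can be covered by a bounded number of small boxes of fixed size, in which all clearances exceed $\delta/2$. In each box, label the trajectories by their horizontal position $(\beta_1,\beta_2)$ at a reference height. By eq.~(\ref{slope}), the release area is at most a constant times the area in these labels.

The function $H(\beta_1,\beta_2,z)$ has bounded derivatives up to fourth order, and its gradient is bounded away from zero. Near a grazing point its $z$ derivative is small. After a rotation of the labels, the surface $H=0$ is therefore a graph $\beta_1=\psi(\beta_2,z)$, again with bounded derivatives. Grazing implies
\[
|\beta_1-\psi|\leq C\epsilon,\qquad|\partial\psi/\partial z|\leq C\epsilon .
\]

Fix $\beta_2$ and divide the range of $z$ into intervals of length $\epsilon^{1/4}$. On each of them, $\psi$ differs from a cubic polynomial $P(z)$ by $O(\epsilon)$, and its derivative differs from $P'$ by $O(\epsilon^{3/4})$. The set where $|P'|\leq C\epsilon^{3/4}$ consists of at most two subintervals, on each of which $P$ varies by $O(\epsilon)$. Each interval thus allows values of $\beta_1$ of total length $O(\epsilon)$. There are $O(\epsilon^{-1/4})$ intervals, and integration over $\beta_2$ proves the claim.

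Return now to eq.~(\ref{resp}), and consider a point exposed for only one of the deposits $K$ and $K+y$. For $z\leq4$, the two upward trajectories and their slopes differ by $O(r^{-6})$. Along the unobstructed one, $H\geq0$ for every sphere, so that $H\geq-Cr^{-6}$ along the other.

Along the obstructed trajectory there is a sphere for which $H$ starts nonnegative, is nonpositive at some greater height, and is positive at $z=4$. It therefore has an interior minimum lying between $-Cr^{-6}$ and 0. At that height, the unobstructed trajectory is $\epsilon$-grazing with $\epsilon=Cr^{-6}$.

Only a bounded number of spheres can be involved for a given cell. The flux reaching all such points is thus $O(\epsilon^{3/4})=O(r^{-9/2})$, as required.

\end{document}
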